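\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title[Vanishing Viscosity in Non-Convex Space-Time Domains]{On the Vanishing Viscosity Limit in Non-Convex Space-Time Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit of aggregation-diffusion equations with semiconvex potentials in moving prox-regular domains, which need not be convex, bounded or smooth. In the first part we prove the optimal estimate $d_W^2(\mu^\eps_t,\mu_t)\le C\eps t$ for compactly supported data, and we obtain convergence and rates for data with unbounded support. In the second part we show that our decay conditions are sharp. In particular, under any decay requirement that fails an explicit integral test, the viscous solutions may have no limit at any positive time, even when the domain and the potentials are smooth.
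\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega(t)\subset\R^d$, $0\le t\le T$, be open sets, and let $\Omega_T$ be the region of space-time which they fill. Write $n$ for the outer normal of $\Omega(t)$ and $c$ for the outward speed of its boundary. Given an external potential $V$ and an interaction potential $W$, put $w[\mu]:=-\nabla V-\nabla W*\mu$. We are interested in the behaviour as $\eps\to0$ of probability measures solving
\begin{equation}\label{visc}
\left\{\begin{aligned}
&\partial_t\mu^\eps+\nabla\cdot(w[\mu^\eps]\mu^\eps)=\eps\Delta\mu^\eps &&\text{in }\Omega_T,\\
&(w[\mu^\eps]\mu^\eps-\eps\nabla\mu^\eps)\cdot n=c\mu^\eps &&\text{on the lateral boundary},
\end{aligned}\right.
\end{equation}
with initial datum $\mu_0$. The equation describes interacting particles which diffuse inside a moving container. The expected limit is
\begin{equation}\label{inv}
\partial_t\mu+\nabla\cdot\big(\mu\,P_{x,t}w[\mu]\big)=0,
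\end{equation}
where $P_{x,t}v=v$ in the interior and $P_{x,t}v=v-(v\cdot n-c)^+n$ on the boundary.

Carrillo, Slep\v{c}ev and Wu \cite{CSW} solved \eqref{inv} in stationary prox-regular domains. Zhang \cite{Z} constructed solutions of both equations in moving domains which may be non-convex and unbounded. Under the additional assumption that every $\Omega(t)$ is bounded and convex, he proved
\[
d_W^2(\mu^\eps_t,\mu_t)\le C\eps^{\frac1{d+2}}te^{Ct}
\]
for $C^2$ potentials and data of finite entropy \cite[Theorem 2]{Z}, and he noted that any exponent below $\frac1{d+1}$ can be reached. Here $d_W$ is the $2$-Wasserstein distance. Fetecau, Huang, Messenger and Sun \cite{FHMS} improved the bound to $O(\eps)$ for $\lambda$-convex $C^1$ potentials in stationary, bounded, convex domains. In the whole space, Lagouti\`ere, Santambrogio and Tran Tien \cite{LST} obtained $O(\eps)$ for Lipschitz, $\lambda$-convex kernels with a kink at the origin.

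This paper has two aims. The first is to prove the bound $O(\eps)$ without convexity, boundedness or smoothness of the moving domain. The second is to decide whether the limit holds under the hypotheses of the existence theorem for \eqref{visc} in \cite{Z} alone. It does not, and we find exactly how much decay of $\mu_0$ is needed.

\subsection{First Main Result}

In a non-convex domain the boundary can push two particles apart. The classical remedy of Lions and Sznitman \cite{LS} is to multiply $|x-y|^2$ by an exponential weight. For Lipschitz forces in bounded, sufficiently regular domains this method gives an $O(\eps)$ bound for the reflected processes, and we do not claim that case as new. See \cite{Sz,HST,WYZ} for reflected McKean--Vlasov equations and \cite{GKV} for reflection in moving prox-regular sets. When $W$ is only $\lambda$-convex, however, the interaction is controlled by a symmetrization which the weight destroys. In unbounded domains, moreover, particles at distance $R$ can separate at a rate of order $R$.

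We confine the correction of $|x-y|^2$ to a boundary layer of width $\eps$. It still has unit slope at the boundary, but its relative size is $O(\eps)$, so the loss of symmetry is harmless. We then differentiate the corresponding transport cost by means of entropic regularization. The argument uses only a weak formulation of the equations, so it applies to every solution and does not require uniqueness for \eqref{visc}.

The assumptions (D1)--(D3) and (P) are given in Section \ref{sec:ass}. They are weaker than those of \cite[Theorem 2]{Z}, and they allow corners and kernels such as $W=-e^{-|x|}$. Our solutions (Definition \ref{def:sol}) include the weak solutions of \cite{Z}. As in that paper, we set
\[
\delta(R,\mu):=\int_{|x|>R}|x|^2d\mu .
\]

\begin{mainthm}\label{A}
Assume \textup{(D1)--(D3)} and \textup{(P)}, and let $\mu_0\in\cP_2(\overline{\Omega(0)})$. A solution starting from $\mu_0$ exists for every viscosity in $[0,1]$. Let $\mu^\eps$ and $\mu$ be any such solutions with viscosities $\eps\in(0,1]$ and $0$, and let $t\in[0,T]$.
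\begin{enumerate}
\item[(a)] If $\mu_0$ has compact support, in particular if $\Omega(0)$ is bounded, then
\[
d_W^2(\mu^\eps_t,\mu_t)\le 2d\,\eps t\,e^{C(t+\eps)} .
\]
The same holds for every $\mu_0$ if $\nabla V,\nabla W$ are bounded, or if all $\Omega(t)$ are convex.
\item[(b)] If $\nabla W$ is Lipschitz and $\int e^{a|x|}d\mu_0<\infty$ for all $a$, then $d_W^2(\mu^\eps_t,\mu_t)\le C\eps t$.
\item[(c)] If $\delta(R,\mu_0)\le Me^{-aR}$ for all $R\ge0$, where $a>0$ and $M\ge1$, then
\[
d_W^2(\mu^\eps_t,\mu_t)\le CMe^{2a}\,\eps^{\exp(-Ct/a)} .
\]
\item[(d)] If $\int_1^\infty R^{-2}\log\delta(R,\mu_0)\,dR=-\infty$, then $\sup_{t\le T}d_W(\mu_t^\eps,\mu_t)\to0$ as $\eps\to0$.
\end{enumerate}
In \textup{(c)} the constant is universal in the sense of Section \ref{sec:ass}. In \textup{(a)} and \textup{(b)} it depends also on the quantities in the additional hypothesis.
\end{mainthm}

In each of these cases $\mu$ is the limit of $\mu^\eps$, and is therefore unambiguous.

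\subsection{Second Main Result}

In the second part we show that these hypotheses are needed. For a nondecreasing function $h:[0,\infty)\to[0,\infty)$, let $\cP_h$ be the class of probability measures with $\int|x|^2e^{h(|x|)}d\mu_0<\infty$.

From the instability example in \cite[Theorem 1(c)]{Z} we borrow the idea of placing small masses near unstable boundary equilibria at larger and larger distances. We add an interaction through which a mass that falls off its equilibrium prevents the next larger mass from doing so. Diffusion starts this alternating chain at an index which depends on $\eps$, and the outcome depends on the parity of that index.

\begin{mainthm}\label{B}
The following hold for every choice of the solutions $\mu^\eps$.
\begin{enumerate}
\item[(a)] There are a smooth family of balls $\Omega(t)$ and a smooth density $\mu_0$ such that, with $V=W=0$, we have $\liminf_{\eps\to0}\eps^{-1}d_W^2(\mu_t^\eps,\mu_t)\ge2(t-1)$ for all $t>1$.
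\end{enumerate}
In each case below there is an example with the stated property in which $\mu_0\in\cP_h$, the domain is $\R^2$ minus a sequence of well-separated fixed unit discs, and $V,W$ are smooth, bounded below and satisfy \textup{(P)}.
\begin{enumerate}
\item[(b)] If $\int_1^\infty R^{-2}h(R)\,dR<\infty$: the datum has finite entropy, all derivatives of $W$ are bounded, and there is no $t>0$ at which $\mu^\eps_t$ converges narrowly as $\eps\to0$.
\item[(c)] If $\liminf_{R\to\infty}h(R)/R<\infty$: the datum has finite entropy, $W=0$, and for some $a>0$ and all $t>0$ we have $\limsup_{\eps\to0}\eps^{-a/t}d_W^2(\mu_t^\eps,\mu_t)>0$.
\item[(d)] For arbitrary $h$: the datum is atomic, $\nabla W$ is bounded, and $\limsup_{\eps\to0}\eps^{-1}d_W^2(\mu_t^\eps,\mu_t)=\infty$ at $t=2$.
\end{enumerate}
\end{mainthm}

Together the two theorems determine what is true for all data in $\cP_h$, in all the domains considered and on all bounded time intervals.
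\begin{itemize}
\item The vanishing viscosity limit holds if and only if $\int_1^\infty R^{-2}h(R)\,dR=\infty$.
\item For a given $p\in(0,1)$, the bound $d_W^2=O(\eps^p)$ holds if and only if $h(R)/R\to\infty$. When $\nabla W$ is Lipschitz, the same condition characterizes the optimal exponent $p=1$.
\item For general $\lambda$-convex $W$, the exponent $p=1$ holds for compactly supported data but for no class $\cP_h$.
\end{itemize}
The exponent in Theorem \ref{A}(c) must tend to zero as $t\to\infty$, but we do not claim that its precise form is optimal.

We finally mention two related phenomena. Scheutzow \cite{Sch} showed that mean-field equations with locally Lipschitz coefficients can have several solutions. For linear transport by rough vector fields, vanishing diffusion can fail to select a solution \cite{CCS}. In Theorem \ref{B}(b) the fields are smooth, and all hypotheses of \cite[Theorem 2(a)]{Z} are satisfied.

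\section{Notations and Preliminaries}

We write $K(t):=\overline{\Omega(t)}$ and $\jb{x}:=(1+|x|^2)^{1/2}$. For $x\in K(t)$, let $N(x,t)$ be the set of vectors $(z-x)/|z-x|$, where $z\notin K(t)$ has $x$ as a nearest point in $K(t)$. This set is empty at interior points. The space $\cP_2$ consists of the probability measures with finite second moment $m_2$, and $\Gamma(\nu,\nu')$ is the set of plans with marginals $\nu,\nu'$. Thus $d_W^2(\nu,\nu')=\min_{\gamma\in\Gamma(\nu,\nu')}\int|x-y|^2d\gamma$.

A \emph{test function} is a smooth function whose derivatives of each positive order are bounded. It is \emph{admissible} on $[s,t]$ if $n\cdot\nabla\varphi(x,\tau)\ge0$ for all $\tau\in[s,t]$, $x\in K(\tau)$ and $n\in N(x,\tau)$. The next definition is an Eulerian version of the submartingale formulation of Stroock and Varadhan \cite{SV}. It covers both equations and makes sense in domains with corners.

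\begin{definition}\label{def:sol}
A solution with viscosity $\eps\in[0,1]$ is a narrowly continuous curve of probability measures $\nu_t$ on $K(t)$, with bounded second moments, such that
\begin{equation}\label{weak}
\int\varphi(\cdot,t)\,d\nu_t-\int\varphi(\cdot,s)\,d\nu_s\le\int_s^t\!\!\int\cL\varphi\,d\nu_\tau\,d\tau,
\qquad \cL:=\partial_\tau+w[\nu_\tau]\cdot\nabla+\eps\Delta,
\end{equation}
for all $s<t$ and all test functions $\varphi$ admissible on $[s,t]$.
\end{definition}

We will need the duality for entropic optimal transport. Here $H(\cdot|\cdot)$ is the relative entropy.

\begin{lemma}[\cite{DG}]\label{lem:ent}
Let $\nu,\nu'$ be probability measures on $\R^d$, let $Q\ge0$ be a bounded Borel function on $\R^{2d}$, and let $\iota>0$. Then
\[
\min_{\gamma\in\Gamma(\nu,\nu')}\Big\{\int Q\,d\gamma+\iota H(\gamma|\nu\otimes\nu')\Big\}
=\max_{\varphi,\psi}\Big\{\int\varphi\,d\nu+\int\psi\,d\nu'-\iota\iint p\,d\nu\,d\nu'+\iota\Big\},
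\]
where $\varphi,\psi$ are bounded Borel functions and $p(x,y):=e^{(\varphi(x)+\psi(y)-Q(x,y))/\iota}$. There are maximizers, bounded by a fixed multiple of $\|Q\|_\infty$, such that
\begin{equation}\label{schr}
\int p(x,y)\,d\nu'(y)=1\ \text{ for all }x,\qquad \int p(x,y)\,d\nu(x)=1\ \text{ for all }y .
\end{equation}
\end{lemma}

Maximizers satisfy \eqref{schr} almost everywhere, and we use these identities to define them at every point.

Finally, for $M\ge1$ we fix a smooth, concave, nondecreasing function $\Theta_M$ on $[0,\infty)$ which is the identity on $[0,M]$ and is constant on $[2M,\infty)$.

\section{Part One. Convergence and Rates}

\subsection{Settings and Assumptions}\label{sec:ass}

We assume that there are constants $r,L,\kappa,A>0$ and $\lambda\in\R$ such that the following hold for all $s,t\in[0,T]$.

\smallskip
\noindent\textbf{(D1)} $n\cdot(y-x)\le|y-x|^2/r$ for all $x,y\in K(t)$ and $n\in N(x,t)$.

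\noindent\textbf{(D2)} The Hausdorff distance between $K(t)$ and $K(s)$ is at most $L|t-s|$.

\noindent\textbf{(D3)} $\operatorname{vol}(K(t)\cap B_\rho(x))\ge\kappa\rho^d$ for all $x\in K(t)$ and $0<\rho\le1$.

\noindent\textbf{(P)} $V\in C^1(\R^d)$, $W\in C^1(\R^d\setminus\{0\})$ is even, the functions $V-\frac\lambda2|x|^2$ and $W-\frac\lambda2|x|^2$ are convex on $\R^d$, and $|\nabla V|+|\nabla W|\le A\jb x$. We set $\nabla W(0):=0$.
\smallskip

Condition (D3) holds for uniformly Lipschitz domains, and hence for the uniformly $C^1$ domains of \cite[Theorem 2]{Z}. It cannot be omitted, by Remark \ref{rem:cusp}. A constant is \emph{universal} if it depends only on $d,T,r,L,\kappa,A,\lambda$ and a bound for $m_2(\mu_0)$. Unless stated otherwise, $C$ is universal.

We use the evenness of $W$ in two standard ways (see \cite{CDFLS}). First, for a test function $\varphi$,
\begin{equation}\label{sym}
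\int\nabla\varphi\cdot(\nabla W*\nu)\,d\nu=\frac12\iint(\nabla\varphi(x)-\nabla\varphi(x'))\cdot\nabla W(x-x')\,d\nu\,d\nu .
\end{equation}
The integrand on the right is continuous and grows at most linearly. So $\int\cL\varphi\,d\nu$ is continuous in $(\eps,t,\nu)$, under narrow convergence with bounded second moments. Second, $0$ is a subgradient of $W-\frac\lambda2|x|^2$ at the origin, so the same symmetrization gives
\begin{equation}\label{mono}
\int(x-y)\cdot\big(w[\nu](x)-w[\nu'](y)\big)\,d\gamma\le2|\lambda|\int|x-y|^2d\gamma\quad\text{for every }\gamma\in\Gamma(\nu,\nu').
\end{equation}

\subsection{Boundary Layers and Some Estimates}

\begin{lemma}\label{lem:g}
For $0<\eta\le1$ there is a test function $g_\eta$ on $\R^d\times[0,T]$ with
\[
0\le g_\eta\le C\eta,\qquad |\nabla g_\eta|+|\partial_tg_\eta|\le C,\qquad |D^2g_\eta|\le C/\eta,
\]
and $n\cdot\nabla g_\eta(x,t)\ge1$ for all $x\in K(t)$, $n\in N(x,t)$. Near any interior point of $\Omega_T$, it vanishes once $\eta$ is small.
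\end{lemma}

\begin{proof}
It suffices to treat $\eta$ below a universal threshold. Let $\varrho$ be a radial mollifier supported in $B_1$ and bounded below on $B_{1/2}$ by a positive constant. Put
\[
q(z,t):=\tfrac12\min\{\operatorname{dist}(z,K(t)),2\eta\}^2,\qquad G(\cdot,t):=\eta^{-1}\varrho_\eta*q(\cdot,t).
\]
We have $q\le2\eta^2$, $|\nabla q|\le2\eta$ and $|\partial_tq|\le2L\eta$. Hence $G$ satisfies the three displayed bounds, and $|\partial_t\nabla G|\le C/\eta$.

Fix $x\in K(t)$ and $n\in N(x,t)$. For a.e.\ $z\in B_\eta(x)$ we have $\nabla q=z-\Pi z$, where $\Pi z$ is a nearest point to $z$ in $K(t)$. Since $\varrho$ is even,
\[
n\cdot\nabla G(x,t)=\eta^{-1}\int\varrho_\eta(z-x)\,n\cdot(x-\Pi z)\,dz .
\]
As $|x-\Pi z|\le2\eta$, (D1) gives $n\cdot(x-\Pi z)\ge-4\eta^2/r$. Let $\kappa':=2^{-d-2}\kappa$ and suppose $4\eta/r\le\kappa'$. The slab $\{|n\cdot(x-z)|\le\kappa'\eta\}$ meets $B_{\eta/2}(x)$ in a set of volume at most $2\kappa'\eta^d$. By (D3), the part of $K(t)\cap B_{\eta/2}(x)$ outside the slab has volume at least $2\kappa'\eta^d$. On this part $\Pi z=z$ and $n\cdot(x-z)>\kappa'\eta$. Therefore
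\[
n\cdot\nabla G\ge C^{-1}\kappa'^2-4\eta/r\ge2c_0
\]
for small $\eta$, with a universal $c_0>0$. Extend $G$ constantly in time beyond $[0,T]$, mollify it in time at a small multiple of the scale $\eta$, and divide by $c_0$.
\end{proof}

\begin{lemma}\label{lem:est}
There is an admissible test function $\ell$, with $C^{-1}\jb x\le\ell\le C\jb x$ and $|\nabla\ell|\le C$, such that every solution $\nu$ starting from $\mu_0$ satisfies
\begin{equation}\label{ell}
|w[\nu_t](x)|\le C\jb x,\qquad \cL\ell\le0,\qquad m_2(\nu_t)\le C .
\end{equation}
There is a universal $C_*$ such that, for $R\ge1$ and test functions $\varphi=\varphi(x)$,
\begin{gather}
\delta(C_*R,\nu_t)\le C\big(\delta(R,\mu_0)+\eps t/R\big),\label{tail}\\
\Big|\int\varphi\,d(\nu_t-\nu_s)\Big|\le C\big(\|\nabla\varphi\|_\infty+\|D^2\varphi\|_\infty\big)\big(|t-s|+\sqrt{\eps|t-s|}\big).\label{time}
\end{gather}
If $\mu_0$ has all exponential moments, then each exponential moment of $\nu_t$ is bounded independently of $t$ and $\eps$.
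\end{lemma}

\begin{proof}
The function $\ell_0:=\jb x+2g_1$ satisfies $n\cdot\nabla\ell_0\ge1$ and $\cL\ell_0\le C(\ell_0+\int\ell_0\,d\nu_t)$. By \eqref{weak} and Gronwall's inequality, $\int\ell_0\,d\nu_t\le C$. Hence $|w[\nu_t]|\le C\jb x$ and $\cL\ell_0\le C_1\ell_0$. We set $\ell:=e^{-C_1t}\ell_0$.

Let $f\ge0$ be smooth, convex, nondecreasing and unbounded. Then $\Theta_M(f(\ell))$ is an admissible test function and
\[
\cL\,\Theta_M(f(\ell))\le C\eps\,\Theta_M'(f(\ell))f''(\ell).
\]
For $f(u)=e^{au}$ the right side is at most $Ca^2\Theta_M(f(\ell))$. Gronwall's inequality and $M\to\infty$ prove the last assertion.

Next choose $R'=CR$ with $\ell\le R'$ on $B_R$. Take $f$ with $(u-R'-1)_+^2\le f(u)\le(u-R')_+^2$ and $f''\le2\cdot\one_{\{u>R'\}}$. Since $\nu_s(|x|>R)\le C/R$, we obtain $\int f(\ell)\,d\nu_t\le C\delta(R,\mu_0)+C\eps t/R$. This gives \eqref{tail}, and the case $R=1$ bounds $m_2(\nu_t)$.

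Finally, test with $\pm\varphi+\|\nabla\varphi\|_\infty g_\eta$. This gives \eqref{time} with last factor $\eta+|t-s|(1+\eps/\eta)$, and it remains to optimize in $\eta$.
\end{proof}

The next two propositions are proved in the appendices.

\begin{proposition}\label{prop:ex}
For every $\eps\in[0,1]$ and $\mu_0\in\cP_2(K(0))$ there is a solution starting from $\mu_0$.
\end{proposition}

A weak solution in the sense of \cite{Z} is an absolutely continuous curve in $\cP_2$, carried by $K(t)$, which solves $\partial_t\mu+\nabla\cdot J=0$ in distributions on $\R^d\times(0,T)$. For \eqref{inv} the flux is $J=\mu P_{x,t}w[\mu]$. For \eqref{visc} one requires $\mu=u\,dx$ with $\nabla u\in L^1(\Omega_T)$, and $J=(w[\mu]u-\eps\nabla u)\one_{\Omega_T}$.

\begin{proposition}\label{prop:id}
Suppose in addition that the lateral boundary is $C^1$. Then weak solutions of \eqref{visc} and \eqref{inv} in the sense of \cite{Z} are solutions in the sense of Definition \ref{def:sol}. For $\eps=0$ the two notions coincide.
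\end{proposition}

\subsection{Comparison of Two Solutions}

Let $\mu^\eps$ and $\mu$ be as in Theorem \ref{A}. Write $w^\eps:=w[\mu^\eps_t]$ and $w:=w[\mu_t]$. For a function $Q(x,y,t)$ put
\[
D_Q(t):=\min_{\gamma\in\Gamma(\mu_t^\eps,\mu_t)}\int Q(x,y,t)\,d\gamma,\qquad
\cA:=\partial_t+w^\eps(x)\cdot\nabla_x+w(y)\cdot\nabla_y+\eps\Delta_x .
\]
We call $Q$ an \emph{admissible cost} if it is smooth and nonnegative, and if $n\cdot\nabla_xQ\ge0$ and $n'\cdot\nabla_yQ\ge0$ whenever $x,y\in K(t)$ and, respectively, $n\in N(x,t)$ or $n'\in N(y,t)$.

\begin{lemma}\label{lem:comp}
Let $Q$ be an admissible cost with $|\cA Q|\le E(|x|)+E(|y|)$, where $E$ is nondecreasing and $\sup_t\int_{|x|>R}E(|x|)\,d(\mu_t^\eps+\mu_t)\to0$ as $R\to\infty$. Suppose that $\int\cA Q\,d\gamma\le B$ for all $t\in[t_0,t_1]$ and all $\gamma\in\Gamma(\mu^\eps_t,\mu_t)$. Then
\[
D_Q(t_1)\le D_Q(t_0)+B(t_1-t_0).
\]
\end{lemma}

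\begin{proof}
\emph{Step 1.} Assume first that $Q$ and all its derivatives are bounded. Fix $\iota>0$, and let $D^\iota(t)$ be the value in Lemma \ref{lem:ent} for $\mu^\eps_t$, $\mu_t$ and $Q_t:=Q(\cdot,\cdot,t)$. In this step constants may depend on $Q$ and $\iota$.

Let $\varphi,\psi,p$ be the optimal functions at time $t$. By \eqref{schr} they are smooth, with derivatives bounded independently of $t$. Differentiating \eqref{schr} gives
\begin{equation}\label{der}
\begin{gathered}
\nabla\varphi(x)=\int\nabla_xQ_t\,p\,d\mu_t(y),\qquad \nabla\psi(y)=\int\nabla_yQ_t\,p\,d\mu^\eps_t(x),\\
\Delta\varphi(x)=\int\big(\Delta_xQ_t-\iota^{-1}|\nabla_xQ_t-\nabla\varphi|^2\big)p\,d\mu_t(y)\le\int\Delta_xQ_t\,p\,d\mu_t(y).
\end{gathered}
\end{equation}
Use $(\varphi,\psi)$ as a competitor at another time $s$. With \eqref{schr} we obtain
\begin{equation}\label{incr}
\begin{aligned}
D^\iota(t)-D^\iota(s)\le{}&\int\varphi\,d(\mu^\eps_t-\mu^\eps_s)+\int\psi\,d(\mu_t-\mu_s)
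+\iota\iint p\,\big(e^{(Q_t-Q_s)/\iota}-1\big)\,d\mu^\eps_s\,d\mu_s\\
&+\iota\iint p\;d(\mu_s^\eps-\mu_t^\eps)\,d(\mu_s-\mu_t).
\end{aligned}
\end{equation}
Apply \eqref{time} to the last term, first in $y$ with zero viscosity and then in $x$. This term is $O(|t-s|^{3/2})$. The other terms are $O(|t-s|^{1/2})$, uniformly in $s,t$, so $D^\iota$ is continuous.

Now let $s<t$. By (D2), each $y\in K(t)$ is within $L(t-s)$ of $K(\tau)$ for $\tau\in[s,t]$. Hence $n\cdot\nabla_xQ_t(x,y)\ge-C(t-s)$ for $x\in K(\tau)$ and $n\in N(x,\tau)$. By \eqref{der}, the function $\varphi+C(t-s)g_1$ is admissible on $[s,t]$. Its second summand contributes $o(t-s)$ to \eqref{weak}, because $\tau\mapsto\int g_1\,d\mu^\eps_\tau$ is continuous. Thus, as $s\uparrow t$,
\[
\int\varphi\,d(\mu_t^\eps-\mu_s^\eps)\le(t-s)\int(w^\eps\cdot\nabla\varphi+\eps\Delta\varphi)\,d\mu^\eps_t+o(t-s).
\]
The same argument applies to $\psi$ and $\mu$. Since $p\,(\mu_t^\eps\otimes\mu_t)\in\Gamma(\mu_t^\eps,\mu_t)$, \eqref{der} and \eqref{incr} yield
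\[
\limsup_{s\uparrow t}\frac{D^\iota(t)-D^\iota(s)}{t-s}\le\iint(\cA Q)\,p\,d\mu^\eps_t\,d\mu_t\le B
\]
at every $t\in(t_0,t_1]$. By continuity, $D_Q(t_1)\le D^\iota(t_1)\le D^\iota(t_0)+B(t_1-t_0)$.

It remains to see that $D^\iota(t_0)\to D_Q(t_0)$ as $\iota\to0$. We use the block approximation of \cite{CDPS}. Given a plan and a finite Borel partition $\{A_i\}$ of $\R^d$, replace the plan on each $A_i\times A_j$ by the multiple of $\mu^\eps_{t_0}\otimes\mu_{t_0}$ with the same mass. The new plan has the same marginals and finite relative entropy, and such plans approximate the given one narrowly.

\emph{Step 2.} In general, put $Q':=Q+M^{-1}(\ell(x,t)+\ell(y,t))$. The cost $\Theta_M(Q')$ is admissible and constant outside a compact set. By concavity and \eqref{ell},
\[
\cA\,\Theta_M(Q')\le\Theta_M'(Q')\,\cA Q\le\cA Q+|\cA Q|\,\one_{\{Q'>M\}} .
\]
On $\{Q'>M\}$ we have $\max\{|x|,|y|\}>R_M$, where $R_M\to\infty$. So the integral of the last term tends to zero as $M\to\infty$, uniformly in $t$ and $\gamma$. Since $\min\{Q,M\}\le\Theta_M(Q')\le Q'$, Step 1 gives
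\[
D_{\min\{Q,M\}}(t_1)\le D_Q(t_0)+B(t_1-t_0)+o(1).
\]
The left side increases to $D_Q(t_1)$, because the set of plans is narrowly compact.
\end{proof}

\subsection{The Vanishing Viscosity Limit}

We now choose the cost. Write $z:=x-y$, and set
\[
b:=5\max\{1,1/r\},\qquad \Xi(z):=b|z|^2/\jb z .
\]
Then $\Xi\ge3\min\{|z|^2/r,|z|\}$, $D^2\Xi$ is bounded, and $\nabla\Xi=\xi(z)z$ with $0\le\xi\le2b$. Let $g:=g_{c_1\eps}$, where the universal constant $c_1\in(0,1]$ is so small that $4bg\le1$. Define
\begin{equation}\label{Q}
Q:=|z|^2+G\,\Xi(z),\qquad G:=g(x,t)+g(y,t),\qquad D:=D_Q .
\end{equation}
For $x,y\in K(t)$ and $n\in N(x,t)$, (D1) gives
\[
n\cdot\nabla_xQ=(2+G\xi)\,n\cdot z+\Xi\;n\cdot\nabla g\ge-3\min\{|z|^2/r,|z|\}+\Xi\ge0 .
\]
By symmetry, $Q$ is an admissible cost. Clearly $D(0)=0$ and $d_W^2(\mu^\eps_t,\mu_t)\le D(t)\le C$.

\begin{proposition}\label{prop:key}
For all $R\ge1$ and $0\le s\le t\le T$,
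\begin{equation}\label{key}
D(t)\le e^{CR(t-s)}\Big(D(s)+(t-s)\big(2d\eps+C\eps(\eps+t)+C\delta(R,\mu_0)\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\cA Q=2z\cdot(w^\eps(x)-w(y))+2d\eps+\mathcal R$, where
\[
\mathcal R=\Xi\,\cA G+G\,\nabla\Xi\cdot(w^\eps(x)-w(y))+\eps G\Delta\Xi+2\eps\nabla g(x,t)\cdot\nabla\Xi .
\]
Put $F:=1+|w^\eps(x)|+|w(y)|\le C(\jb x+\jb y)$. The layer has width of order $\eps$, so $G\le C\eps$ and $\eps|\Delta g|\le C$. In particular $|\cA G|\le CF$. Therefore
\begin{equation}\label{rem}
|\mathcal R|\le CF\Xi+C\eps F|z|+C\eps^2\le CF\Xi+|z|^2+C\eps^2F^2 .
\end{equation}
By \eqref{mono} and \eqref{ell}, every $\gamma\in\Gamma(\mu^\eps_\tau,\mu_\tau)$ satisfies
\begin{equation}\label{AQ}
\int\cA Q\,d\gamma\le2d\eps+C\eps^2+C\int Q\,d\gamma+C\int F\Xi\,d\gamma .
\end{equation}
Where $\max\{|x|,|y|\}\le C_*R$ we have $F\Xi\le CRQ$. Elsewhere we use $\Xi\le b|z|$, which gives $F\Xi\le C\max\{|x|,|y|\}^2$. By \eqref{tail}, for $\tau\le t$,
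\[
\int F\Xi\,d\gamma\le CR\int Q\,d\gamma+C\delta(R,\mu_0)+C\eps t .
\]
Now apply Lemma \ref{lem:comp} on $[s,t]$ to the cost $e^{-CR(\tau-s)}Q$. By \eqref{tail}, its hypothesis holds with $E(u)$ a multiple of $1+u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Existence is Proposition \ref{prop:ex}.

(a) If $\mu_0$ is supported in $B_R$, use \eqref{key} with $s=0$. If the forces are bounded, then $F\Xi\le CQ$ in \eqref{AQ}, and we apply Lemma \ref{lem:comp} to $e^{-Ct}Q$. If the domains are convex we do the same with $b=0$, since $|z|^2$ is then an admissible cost.

(b) Put $\Lambda:=B_0(T-t)(\ell(x,t)+\ell(y,t))\ge0$. The cost $e^\Lambda Q$ is admissible, and
\[
\cA(e^\Lambda Q)=e^\Lambda\big(\cA Q+Q\,\cA\Lambda+\eps Q|\nabla_x\Lambda|^2+2\eps\nabla_x\Lambda\cdot\nabla_xQ\big).
\]
By \eqref{ell}, $\cA\Lambda\le-B_0(\ell(x,t)+\ell(y,t))$. For a large universal $B_0$, the term $Q\,\cA\Lambda$ therefore absorbs the term $CF\Xi$ of \eqref{rem}. Also $|\nabla_xQ|\le C|z|$. Given a plan $\gamma$, let $\bar z:=\int|z|\,d\gamma$. Since $V$ is $\lambda$-convex and $\nabla W$ is Lipschitz, we have the pointwise bound $z\cdot(w^\eps(x)-w(y))\le C|z|^2+C|z|\bar z$. Thus
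\[
\cA(e^\Lambda Q)\le Ce^\Lambda\big(Q+\bar z^2+\eps F^2\big).
\]
By Lemma \ref{lem:est}, $\int e^\Lambda F^2d\gamma\le C$. Moreover $\bar z^2\le\int e^\Lambda Q\,d\gamma$. Hence $\int\cA(e^\Lambda Q)\,d\gamma\le C\int e^\Lambda Q\,d\gamma+C\eps$. We conclude by applying Lemma \ref{lem:comp} to $e^{\Lambda-Ct}Q$, with an exponential function $E$.

For (c) and (d) we iterate \eqref{key} in the manner of Osgood's lemma. Truncations of this kind are used under exponential moment conditions in \cite{Z,E}. Let $(y_k)_{k\ge0}$ be positive and nonincreasing, with $y_k\ge\delta(k,\mu_0)$. If $k\ge1$, $\eps\le y_k$ and $D(s)\le y_k$, then \eqref{key} gives $D(t)\le y_ke^{C_0k(t-s)}$ for $t\ge s$, with $C_0$ universal. So $D$ stays below $y_{k-1}$ for a further time $\frac1{C_0k}\log\frac{y_{k-1}}{y_k}$. Consequently, if $\eps\le y_N$ and $0\le m\le N$, then
\begin{equation}\label{osg}
D(t)\le y_m\qquad\text{whenever}\qquad C_0t\le\sum_{k=m+1}^N\frac1k\log\frac{y_{k-1}}{y_k}.
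\end{equation}

(c) Take $y_k=Me^{-ak}$, and let $N$ be the largest integer with $\eps\le y_N$. Then $e^{-a(N+1)}<\eps$. Put $\theta:=e^{-C_0t/a}$ and $m:=\lfloor\theta(N+1)\rfloor-1$. If $m\ge0$, the sum in \eqref{osg} is at least $a\log\frac{N+1}{m+1}\ge C_0t$, so $D(t)\le Me^{-am}\le Me^{2a}\eps^\theta$. If $m<0$, then $\eps^\theta\ge e^{-a}$ and the bound follows from $D\le C$.

(d) By (a) we may assume that $y_k:=\delta(k,\mu_0)$ is positive for all $k$. Let $a_k:=-\log y_k$, so that $a_k\uparrow\infty$. The sum in \eqref{osg} equals
\[
\frac{a_N}N-\frac{a_m}{m+1}+\sum_{k=m+1}^{N-1}\frac{a_k}{k(k+1)} .
\]
By hypothesis it tends to infinity with $N$. Hence $\limsup_{\eps\to0}\sup_{t\le T}D(t)\le y_m$ for every $m$, and $y_m\to0$.
\end{proof}

\section{Part Two. Examples and Sharpness}

\subsection{Optimality of the Linear Rate}

The factor $2d$ in Theorem \ref{A}(a) is attained by the heat kernel in $\R^d$. A moving boundary produces an error of the same order from smooth data.

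\begin{proof}[Proof of Theorem \ref{B}(a)]
Let $\Omega(t)$ be a ball centred at the origin whose radius decreases smoothly from $2$ to $1$, and equals $1$ for $t\ge1$. Let $\mu_0$ be a smooth density supported in $\{1<|x|<2\}$. Without diffusion the boundary sweeps up all the mass, so $\mu_t$ is carried by the unit sphere for $t\ge1$.

Put $u:=1-|x|^2$. For $t\ge1$, Theorem \ref{A}(a) gives $\int u^2d\mu_t^\eps\le4d_W^2(\mu^\eps_t,\mu_t)\le C\eps$. The function $-u^2$, cut off outside $B_2$, is admissible on $[1,t]$, and $\Delta(u^2)=8-(8+4d)u$. Therefore
\[
4d_W^2(\mu_t^\eps,\mu_t)\ge\int u^2\,d\mu^\eps_t\ge(8-C\sqrt\eps)\,\eps(t-1).\qedhere
\]
\end{proof}

\subsection{A Perforated Plane and Moving Barriers}

The remaining examples share the following setting. Let $(R_j)$ be a sequence with $R_{j+1}\ge24R_j$ whose first term exceeds a large absolute constant. Put
\[
z_j:=(0,R_j),\qquad \Omega:=\R^2\setminus\bigcup_j\overline{B_1(z_j)} .
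\]
Near $z_j$ we use the polar coordinates $x-z_j=\rho(\sin\vartheta,\cos\vartheta)$. With $\alpha:=1/200$, define the boxes
\[
S_j:=\{1\le\rho\le2,\ -3\alpha\le\vartheta\le1\},\qquad S_j^+:=S_j\cap\{\vartheta>1/9\}.
\]

Fix a smooth $f$ with $|f|\le1$ such that $f(\vartheta)=\vartheta$ on $[-\alpha,\frac12]$, $f=1$ on $[-3\alpha,-2\alpha]$, and $f=-1$ on $[\frac34,1]$. For a large $A_0\ge2$ there is a smooth, convex, Lipschitz function $V_0\ge0$ on $\R^2$ which equals $\rho^2(A_0-\int_0^\vartheta f)$ near $S_j-z_j$. Indeed, take $A_0$ times a smooth, convex, Lipschitz function equal to $|x|^2$ on $B_3$, and add a fixed function in $C_c^\infty(B_3\setminus\{0\})$. With a cutoff $\psi_0\ge0$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$, set
\[
V(x):=\sum_jR_j\,V_0(x-z_j)\,\psi_0\big((x-z_j)/R_j\big).
\]
The summands have disjoint supports. On the $j$-th support, $|x|\ge R_j/2$ and $V_0(x-z_j)\le CR_j$. So $V\ge0$, $|\nabla V|\le C|x|$ and $D^2V\ge-C$, with constants independent of $(R_j)$.

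In each example $|\nabla W|$ will be bounded by an absolute constant. We have $\nabla\vartheta=\rho^{-1}(\cos\vartheta,-\sin\vartheta)$ and $\Delta\vartheta=0$. Hence the operator $\cL$ of a solution $\mu^\eps$, $\eps\in[0,1]$, satisfies on $S_j$
\begin{equation}\label{polar}
\cL\rho\le0,\qquad \cL\vartheta=R_jf(\vartheta)+I,\qquad\text{where } I:=-(\nabla W*\mu_t^\eps)\cdot\nabla\vartheta .
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$, $\chi(u)=e^{-1/u}$ for small $u>0$, and $\chi=1$ on $[1,\infty)$. Since $\chi''/\chi'\to\infty$ as $u\downarrow0$, for every $k\ge0$ there is $C_k$ with
\begin{equation}\label{chi}
a\chi''-k\chi'\ge-C_k\chi\qquad\text{for all }a\in[\tfrac14,4].
\end{equation}
Define $\zeta_j:=\chi(4-2\rho)\,\chi(3+\vartheta/\alpha)\,\chi(4-4\vartheta)$ on $S_j$. Extend it by zero to the rest of $\overline\Omega$, and smoothly into the disc. Its normal derivative vanishes, so \eqref{weak} holds for $\zeta_j$ with equality. The gradients of the three factors are pairwise orthogonal at every point, and by \eqref{polar} the first order terms have a favourable sign. Thus $\cL\zeta_j\ge-C\eps\zeta_j$ on $\overline\Omega$.

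Our data will give mass $m_j$ to $\{\zeta_j=1\}$, so that $\mu_t^\eps(S_j)\ge m_je^{-C\eps t}$. If $\sum_jm_j=1$, it follows that
\begin{equation}\label{trap}
\mu_t^\eps\Big(\overline\Omega\setminus\bigcup_jS_j\Big)\le C\eps,\qquad \mu^\eps_t(S_j)\le m_j+C\eps .
\end{equation}

\begin{lemma}\label{lem:bar}
Let $\varsigma=\pm1$. Let $\beta$ and $\eta>0$ be continuous, piecewise smooth functions of time such that $\beta\le\varsigma\vartheta\le\beta+\eta$ implies $-\alpha\le\vartheta\le\frac12$. Suppose that, for some $k\ge0$,
\[
\dot\eta\le R_j\eta,\qquad \dot\beta\le R_j\beta+\varsigma I+k\eps/\eta\quad\text{on }S_j\cap\{\beta\le\varsigma\vartheta\le\beta+\eta\}.
\]
If $\mu_0$ gives mass $m_j$ to $\{\zeta_j=1,\ \varsigma\vartheta\ge\beta(0)+\eta(0)\}$, then
\[
\mu^\eps_t\big(S_j\cap\{\varsigma\vartheta>\beta(t)\}\big)\ge m_j\exp\Big(-C_k\,\eps\int_0^t\eta^{-2}ds\Big).
\]
\end{lemma}

\begin{proof}
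Let $y:=(\varsigma\vartheta-\beta)/\eta$. Where $0\le y\le1$, \eqref{polar} gives
\[
\eta\,\cL y=R_j\beta+\varsigma I-\dot\beta+y(R_j\eta-\dot\eta)\ge-k\eps/\eta .
\]
So $\cL\chi(y)\ge\eps\eta^{-2}(\rho^{-2}\chi''-k\chi')\ge-C_k\eps\eta^{-2}\chi(y)$ by \eqref{chi}. In this region $\nabla\zeta_j$ is radial, hence orthogonal to $\nabla y$. Since $\eta\le1$, the function $\varphi:=\zeta_j\chi(y)$ satisfies $\cL\varphi\ge-C_k\eps\eta^{-2}\varphi$ with a larger $C_k$. Its normal derivative vanishes, and Gronwall's inequality finishes the proof.
\end{proof}

The first consequence is that noise alone pushes a fixed fraction of the mass off the top of the disc.

\begin{cor}\label{cor:noise}
Suppose that $\eps>0$, that $I\ge-k\eps$ on $S_j$, and that $\mu_0$ gives mass $m_j$ to $\{\zeta_j=1,\ \vartheta\ge0\}$. Then there is $p=p(k,T)\in(0,\frac12]$ such that
\[
\mu^\eps_t(S_j^+)\ge p\,m_j\qquad\text{for }\ \frac{\log(R_j/\eps)}{2R_j}\le t\le T .
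\]
\end{cor}

\begin{proof}
Let $\eta_0:=\sqrt{\eps/R_j}\le\alpha$. Take $\varsigma=1$ and
\[
\eta:=\min\{\eta_0e^{R_jt},\tfrac14\},\qquad \beta:=\frac\eta2-\frac{3\eta_0^2}{2\eta}.
\]
Then $\beta(0)+\eta(0)=0$, $\beta\ge-\eta_0$ and $\beta+\eta\le\frac38$. While $\eta$ grows we have $\dot\beta=R_j\beta+3\eps/\eta$. Afterwards $\beta$ is a constant larger than $\frac19$. Lemma \ref{lem:bar} applies with constant $k+3$, and $\eps\int_0^T\eta^{-2}ds\le\frac12+16T$.
\end{proof}

In the next two proofs we take $\mu_0=\sum_jm_j\nu_j$, where $\nu_j$ is the uniform probability measure on
\begin{equation}\label{blob}
S_j\cap\{1.1\le\rho\le1.2,\ \sigma_j\le\vartheta\le2\sigma_j\}.
\end{equation}
If this datum lies in $\cP_2$ and $\sum_jm_j\log(1/\sigma_j)<\infty$, then it has finite entropy.

\subsection{Failure of Convergence}

\begin{proof}[Proof of Theorem \ref{B}(b)]
\emph{The datum.} Let $R_j:=24^j$ and $b_j^0:=(h(R_{j+1}+2)+3\log R_j)/R_j$. The hypothesis on $h$ gives $\sum b_j^0<\infty$. Choose integers $J_1<J_2<\cdots$ with
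\[
J_i\equiv i\pmod 2,\qquad J_i-i>J_{i-1},\qquad \sum_{k\ge J_i-i}b_k^0\le2^{-i},
\]
where $J_0:=0$. Put $b_j:=b_j^0+2^{-i}$ if $j=J_i$, and $b_j:=b_j^0$ otherwise. Define
\[
\tau_j:=2\sum_{k\ge j}b_k,\qquad m_{j+1}:=e^{-b_jR_j},\qquad \sigma_j:=e^{-R_j\tau_j}.
\]
We use only indices $j\ge j_0$, where $j_0$ is large and $\tau_{j_0}\le1$. We choose $m_{j_0}$ so that the total mass is $1$. Note that
\begin{equation}\label{par1}
m_{j+1}\le R_j^{-3}e^{-h(R_{j+1}+2)},\qquad \sigma_je^{R_j\tau_{j+1}}=m_{j+1}^2 .
\end{equation}
The datum defined by \eqref{blob} therefore lies in $\cP_h$ and has finite entropy.

From now on $i$ is large, $J:=J_i$ and $\eps:=m_{J+1}$. We claim that
\begin{equation}\label{par2}
\sigma_j\ge\eps^{1/4}\qquad\text{for }j_0\le j<J .
\end{equation}
This says that $R_j\tau_j\le b_JR_J/4$. If $j\ge J-i$, it follows from $\tau_j\le6\cdot2^{-i}\le6b_J$ and $R_j\le R_J/24$. If $j<J-i$, it follows from $R_j\tau_j\le24^{-i-1}R_J$ and $b_J\ge2^{-i}$.

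\emph{The interaction.} Let $\omega$ be smooth, with $-1\le\omega'\le0$, $\omega'=0$ outside $[8\alpha,5]$, and $\omega'=-1$ on $[\frac1{10},4]$. Let $\psi_1\in C_c^\infty(-4,4)$ equal $1$ on $[-3,3]$. Set
\[
W(x):=W_+(x)+W_+(-x),\qquad W_+(x):=\omega(x_1)\sum_j\psi_1(x_2-R_{j+1}+R_j).
\]
The function $W$ and all its derivatives are bounded. Two boxes interact only if they are consecutive. By \eqref{trap}, for $x\in S_j$,
\begin{equation}\label{I}
I=\frac{\cos\vartheta}\rho\Big(\int_{S_{j-1}}|\omega'(x_1-x_1')|\,d\mu_t^\eps(x')-\int_{S_{j+1}}|\omega'(x_1'-x_1)|\,d\mu_t^\eps(x')\Big)+O(\eps),
\end{equation}
and $\frac14\le\rho^{-1}\cos\vartheta\le1$. In every box we have
\begin{equation}\label{x1}
-6\alpha\le x_1\le2,\qquad x_1\le2\alpha\ \text{ if }\vartheta\le\alpha,\qquad x_1>\tfrac1{10}+2\alpha\ \text{ if }\vartheta>\tfrac19 .
\end{equation}

Call the box $j$ \emph{active} if $\mu^\eps_t(S_j^+)\ge p\,m_j$ for all $t\in[\tau_j,T]$. Call it \emph{silent} if $\mu_t^\eps(S_j\cap\{\vartheta>\alpha\})\le C'\sqrt\eps$ for all $t\le T$. The constants $p$ and $C'$ are fixed in Steps 1 and 2, and do not depend on $i$ or $j$.

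\emph{Step 1: the box $J$ is active.} By \eqref{trap} and \eqref{I}, $I\ge-m_{J+1}-C\eps\ge-C\eps$ on $S_J$. Since $\log(R_J/\eps)\le2R_Jb_J\le2R_J\tau_J$, Corollary \ref{cor:noise} proves the claim and provides $p\le\frac12$. By \eqref{par1} we can fix $j_1>j_0$, independent of $i$, such that $12R_jm_{j+1}\le p$ for $j\ge j_1$.

\emph{Step 2: if $j_1\le j<J$ and $j+1$ is active, then $j$ is silent.} By \eqref{x1}, the first integral in \eqref{I} vanishes on $S_j\cap\{\vartheta\le\alpha\}$, and the second is at least $\mu_t^\eps(S_{j+1}^+)$. On this set, therefore,
\[
-I\ge\tfrac14p\,m_{j+1}\one_{\{t\ge\tau_{j+1}\}}-C\eps .
\]
Use Lemma \ref{lem:bar} with $\varsigma=-1$, $\eta=\sigma_j$ and $\beta=-3\sigma_je^{R_j\min\{t,\tau_{j+1}\}}$. By \eqref{par1}, $|\beta|\le3m_{j+1}^2\le\alpha$. Before $\tau_{j+1}$ we have $\dot\beta=R_j\beta$. Afterwards $\dot\beta=0\le R_j\beta+\frac14pm_{j+1}$. The lemma and \eqref{par2} give
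\[
\mu_t^\eps(S_j\cap\{\vartheta<\alpha\})\ge m_je^{-C\eps/\sigma_j^2}\ge m_j-C\sqrt\eps .
\]
Together with \eqref{trap}, this proves the claim and fixes $C'$.

\emph{Step 3: if $j_1\le j<J$ and $j+1$ is silent, then $j$ is active.} By \eqref{x1}, only points of $S_{j+1}$ with $\vartheta>\alpha$ contribute to the second integral in \eqref{I}. So $I\ge-C\sqrt\eps\ge-\sigma_j$ on $S_j$, by \eqref{par2}. Use Lemma \ref{lem:bar} with $\varsigma=1$ and
\[
\beta=\eta=\tfrac14\min\{\sigma_j(1+e^{R_jt}),1\}.
\]
Here $\beta(0)+\eta(0)=\sigma_j$, $\dot\beta\le R_j\beta-\sigma_j$, and $\beta=\frac14$ for $t\ge\tau_j$. For such $t$ we get $\mu_t^\eps(S_j^+)\ge m_je^{-C\sqrt\eps}\ge p\,m_j$.

\emph{Conclusion.} Given $t\in(0,T]$, fix $j\ge j_1$ with $\tau_j\le t$. By downward induction from $J_i$, for all large $i$ the box $j$ is active when $i-j$ is even and silent when $i-j$ is odd. Along the first subsequence, $\mu^\eps_t(S_j^+)\ge p\,m_j$. Along the second, by \eqref{trap}, the mass of a fixed neighbourhood of $\overline{S_j^+}$ tends to zero. Hence $\mu_t^\eps$ has no narrow limit.
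\end{proof}

\subsection{Loss of the Rate}

\begin{proof}[Proof of Theorem \ref{B}(c)]
Choose $a>1$ and $(R_j)_{j\ge1}$ such that $h(R_j+2)\le(a-1)R_j$. Let $W=0$, $\sigma_j:=e^{-R_j^2}$ and $m_j:=e^{-aR_j}$ for $j\ge2$, and put the remaining mass in the first box, with $\sigma_1:=e^{-R_1^2}$. The datum defined by \eqref{blob} lies in $\cP_h$ and has finite entropy.

Fix $t>0$ and let $j$ be large. Apply \eqref{trap} and Lemma \ref{lem:bar} with zero viscosity, $\varsigma=-1$, $\eta=\sigma_j$ and $\beta(s)=-3\sigma_je^{R_js}$. They show that $\mu_t$ is carried by the boxes and does not charge $S_j\cap\{\vartheta>\alpha\}$. By \eqref{x1}, the distance from $S_j^+$ to the support of $\mu_t$ is at least $\frac1{10}$. For $\eps=e^{-R_jt}$, Corollary \ref{cor:noise} gives $\mu^\eps_t(S_j^+)\ge p\,m_j$. Therefore
\[
d_W^2(\mu_t^\eps,\mu_t)\ge\frac{p\,m_j}{100}=\frac p{100}\,\eps^{a/t}.\qedhere
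\]
\end{proof}

In the last example a steep interaction acts as a lever. It turns a spreading of size $\sqrt\eps$ at the origin into a displacement of size about $\eps^{1/4}$ of a distant mass, which the boundary then amplifies.

\begin{proof}[Proof of Theorem \ref{B}(d)]
Let $T=2$, $e_2:=(0,1)$ and $q_j:=z_j+e_2$ for $j\ge1$. Put
\[
m_j:=e^{-h(R_j+1)-R_j^2},\qquad \xi_j:=(m_jR_j^3)^{1/2},\qquad \mu_0:=m_0\delta_0+\sum_{j\ge1}m_j\delta_{q_j}\in\cP_h,
\]
where $m_0\ge\frac12$ is the remaining mass. The sequence $\xi_j$ decreases, and $\xi_je^{3R_j}\to0$. Let $U$ be smooth and convex, with $U=0$ on $(-\infty,1]$ and $U'=1$ on $[2,\infty)$. Let $0\le\psi_2\in C_c^\infty(B_6)$ equal $1$ on $B_5$. Define
\[
U_j(y):=\psi_2(y)\,\xi_j^2\,U\big((\xi_jy_1-y_2)/\xi_j^2\big),\qquad W(x):=\sum_j\big(U_j(q_j-x)+U_j(q_j+x)\big).
\]
Each $U_j$ is the product of $\psi_2$ and a convex $2$-Lipschitz function vanishing near $0$. So $|W|+|\nabla W|\le C$ and $D^2W\ge-C$. In particular the universal constants do not depend on $(R_j)$. Points in the boxes do not interact with one another. The field $w[\mu_0]$ vanishes at $0$ and is a positive multiple of the outer normal of $\Omega$ at each $q_j$. Hence $\mu_t\equiv\mu_0$.

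Fix a large $j$, and write $R=R_j$, $\xi=\xi_j$ and $\eps=\xi^4$. Estimate \eqref{key} with radius $R_{j-1}+1$ gives
\[
d_W^2(\mu^\eps_t,\mu_0)\le Ce^{CR_{j-1}}\xi^2/R .
\]
Let $Z$ be the neighbourhood of $\{0,q_1,\dots,q_{j-1}\}$ of radius $\xi_{j-1}^2/10$. We choose the $R_j$ inductively, growing so fast that $15\xi^2<\xi_{j-1}^2/10$ and
\begin{equation}\label{Z}
\mu_t^\eps(\R^2\setminus Z)\le\sum_{k\ge j}m_k+100\,\xi_{j-1}^{-4}\,d_W^2(\mu_t^\eps,\mu_0)\le\xi^2 .
\end{equation}

\emph{Spreading at the origin.} Points of $Z$ exert no force on $B_{15\xi^2}$, because $U=0$ on $(-\infty,1]$. Also $V=0$ there. So $|w[\mu^\eps_t]|\le C\xi^2$ on this ball, by \eqref{Z}. Let $v(t):=-7\xi^2te_2$, $u:=(x-v(t))/\xi^2$ and $\varphi:=\chi(1-|u|^2)$. Then
\[
\cL\varphi\ge4|u|^2\chi''-C\chi'\ge-C\varphi .
\]
Here we used \eqref{chi} for $|u|\ge\frac12$, and the positive lower bound on $\varphi$ for $|u|\le\frac12$. Hence $\mu^\eps_t(B_{\xi^2}(v(t)))\ge p$ for $t\le2$, with an absolute constant $p\in(0,1)$.

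\emph{The force on $S_j$.} The part of $Z$ near $q_1,\dots,q_{j-1}$ exerts no force on $S_j$. A point $x'\in Z$ near the origin exerts on $x\in S_j$ the force $U'\cdot(\xi,-1)$, where $U'$ is evaluated at $(\xi y_1-y_2)/\xi^2$ and $y=q_j-x+x'$. For $-\xi/4\le\vartheta\le\frac12$ we have
\[
(\xi,-1)\cdot\nabla\vartheta=\rho^{-1}(\xi\cos\vartheta+\sin\vartheta)\ge\xi/4 .
\]
If $|\vartheta|\le\xi$, $t\ge1$ and $x'\in B_{\xi^2}(v(t))$, then $U'=1$, because
\[
\xi y_1-y_2=\xi x_1'-x_2'-\xi\rho\sin\vartheta+\rho\cos\vartheta-1\ge-\xi^3+6\xi^2-2\xi^2-\tfrac12\xi^2\ge2\xi^2 .
\]
With \eqref{Z} we conclude that
\[
I\ge\tfrac14p\,\xi\,\one_{\{t\ge1,\ \vartheta\le\xi\}}-C\xi^2\qquad\text{on }S_j\cap\{-\xi/4\le\vartheta\le\tfrac12\}.
\]

\emph{Amplification.} Take $\varsigma=1$ and $\eta=\xi^2$, so that $\eps/\eta=\xi^2$. Define $\beta$ by
\[
\beta(0)=-\xi^2,\qquad \dot\beta=R\beta+\tfrac14p\,\xi\,\one_{[1,1+1/R]} .
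\]
For large $j$ we have $-\xi/4\le\beta$ and $\beta+\eta\le\frac12$ on $[0,2]$, and $\beta+\eta\le\xi$ on $[0,1+1/R]$. Moreover
\[
\beta(2)=\frac{p\,\xi}{4R}(1-e^{-1})e^R-\xi^2e^{2R}\ge\frac{p\,\xi e^R}{8R}.
\]
By Lemma \ref{lem:bar}, at time $2$ a mass of at least $m_j/C$ lies in $S_j\cap\{\vartheta>\beta(2)\}$. This set has distance at least $\beta(2)/2$ from the support of $\mu_0$. Since $m_j=\xi^2/R^3$, at $t=2$ we obtain
\[
d_W^2(\mu^\eps_t,\mu_t)\ge\frac{m_j\beta(2)^2}{C}\ge\frac{e^{2R_j}}{CR_j^5}\,\eps .
\]
The factor in front of $\eps$ tends to infinity with $j$.
\end{proof}

\begin{remark}\label{rem:cusp}
Without (D3), the limit can be wrong even in a bounded, stationary, prox-regular domain. Let $\Omega$ be $B_5\subset\R^2$ minus the closed unit discs centred at $(\pm1,0)$, and let $V=x_2$, $W=0$. Take a smooth density $u_0$ supported in the pocket $\Omega':=\Omega\cap\{|x_1|<1,\ 0<x_2<1\}$, below height $\frac14$. Without diffusion, all particles slide through the origin and lie in $\{x_2\le-\frac12\}$ at time $1$.

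On the other hand, the variational solution $u=fe^{-x_2/\eps}$ of \eqref{visc} satisfies
\[
2\eps\int_0^1\!\!\int_\Omega|\nabla f|^2e^{-x_2/\eps}\,dx\,dt\le\int_\Omega u_0^2e^{x_2/\eps}dx\le Ce^{1/(4\eps)} .
\]
The function $\varphi:=\chi(3-4x_2)\one_{\Omega'}$ belongs to $H^1(\Omega)$, and its gradient is supported in $\{x_2\ge\frac12\}$. Testing the equation with $\varphi$ and using the Cauchy--Schwarz inequality, we get $\int\varphi\,u(\cdot,1)\,dx\ge1-Ce^{-1/(8\eps)}$. So almost all of the diffusing mass stays in the pocket.
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:ex}}

Consider solutions whose data converge in $d_W$. By \eqref{ell} and \eqref{time}, a subsequence converges narrowly, uniformly in time. By \eqref{sym} the limit is a solution. So we may assume that $\mu_0$ has compact support.

We use a random version of Moreau's catching-up scheme \cite{M}. Let $\tau=T/N$ be small and $t_k=k\tau$. Let $X_0$ have law $\mu_0$, and let $\xi_0,\xi_1,\dots$ be uniform on $\{\pm1\}^d$, all independent. With $w_k:=w[\operatorname{Law}X_k](X_k)$, put
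\[
Y_{k+1}:=X_k+\tau w_k+\sqrt{2\eps\tau}\,\xi_k,
\]
and let $X_{k+1}$ be a measurably chosen nearest point to $Y_{k+1}$ in $K(t_{k+1})$. By (D2), $|X_{k+1}-Y_{k+1}|\le|Y_{k+1}-X_k|+L\tau$. Hence $\|X_{k+1}\|_\infty\le(1+C\tau)\|X_k\|_\infty+C\sqrt\tau$. For small $\tau$ this gives $\|X_k\|_\infty\le C\tau^{-1/2}$, so all increments are bounded by $C\sqrt\tau$.

Let $\varphi$ be a test function with $n\cdot\nabla\varphi\ge\sigma>0$ for all normals $n$. For small $\tau$, Taylor's formula at $X_{k+1}$ gives $\varphi(X_{k+1},t_{k+1})\le\varphi(Y_{k+1},t_{k+1})$. For the function $\ell_0=\jb x+2g_1$ we obtain
\[
\ell_0(X_{k+1},t_{k+1})\le\ell_0(X_k,t_k)+\sqrt{2\eps\tau}\,\nabla\ell_0(X_k,t_k)\cdot\xi_k+C\tau(1+|w_k|).
\]
Squaring and averaging shows that $\mathbb E\,\ell_0^2$ grows by a factor of at most $1+C\tau$ in each step. So the second moments are bounded. For general $\varphi$ as above, Taylor's formula at $(X_k,t_k)$ now yields
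\begin{equation}\label{disc}
\mathbb E\,\varphi(X_{k+1},t_{k+1})-\mathbb E\,\varphi(X_k,t_k)\le\tau\,\mathbb E\,(\partial_t\varphi+w_k\cdot\nabla\varphi+\eps\Delta\varphi)(X_k,t_k)+C_\varphi\tau^{3/2}.
\end{equation}

Let $\nu^\tau_t$ be the law of $X_k$ for $t\in[t_k,t_{k+1})$. For $\varphi\in C_c^\infty(\R^d)$, apply \eqref{disc} to $\pm\varphi+(\|\nabla\varphi\|_\infty+1)g_\eta$. This gives
\[
\limsup_{\tau\to0}\sup_{|t-s|\le\eta^2}\Big|\int\varphi\,d(\nu_t^\tau-\nu_s^\tau)\Big|\le C_\varphi\eta .
\]
A subsequence therefore converges narrowly, uniformly in time, to a narrowly continuous curve with bounded second moments. By (D2) the limit is carried by $K(t)$. If $\varphi$ is admissible on $[s,t]$, sum \eqref{disc} for $\varphi+\sigma g_1$ over the steps contained in $[s,t]$. Letting $\tau\to0$ with the help of \eqref{sym}, and then $\sigma\to0$, gives \eqref{weak}.\qed

\section{Proof of Proposition \ref{prop:id}}

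Let $\Sigma$ be the lateral boundary. On $\Sigma$, the set $N(x,t)$ can contain only the classical normal. It is nonempty on a dense subset of $\partial\Omega(t)$. By continuity, the inequality in (D1) then holds at every boundary point, and so $N(x,t)=\{n(x,t)\}$ on $\Sigma$.

A weak solution in the sense of \cite{Z} has an integrable flux. By cutoff and continuity in time, its equation can be tested on $[s,t]$ with any test function. If $\varphi$ is admissible, then $\nabla\varphi\cdot P_{x,t}w\le\nabla\varphi\cdot w$. For $\eps>0$, the Gauss--Green formula and $u\,\partial_n\varphi\ge0$ give
\[
-\int_{\Omega(t)}\nabla u\cdot\nabla\varphi\,dx\le\int_{\Omega(t)}u\,\Delta\varphi\,dx\qquad\text{for a.e. }t.
\]
In both cases \eqref{weak} follows.

Conversely, let $\mu$ be a solution with zero viscosity. For $\varphi\in C_c^\infty(\R^d\times(0,T))$ put $\Lambda(\varphi):=\iint\cL\varphi\,d\mu_t\,dt$. Let $\zeta\ge0$ belong to the same class, with $\zeta\ge\partial_n\varphi$ on $\Sigma$. Then $-\varphi+\zeta g_\eta+C\eta\|\nabla\zeta\|_\infty g_1$ is admissible. We have $|\cL g_\eta|\le C\jb x$, and $\cL g_\eta\to0$ at interior points. Insert this function in \eqref{weak}, let $\eta\to0$, and then let $\zeta\to(\partial_n\varphi)^+$ on $\Sigma$. We find
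\[
\Lambda(\varphi)\le C\iint_\Sigma(\partial_n\varphi)^+\jb x\,d\mu_t\,dt .
\]
In particular $\Lambda(\varphi)$ depends only on $\partial_n\varphi|_\Sigma$. By the Hahn--Banach theorem in $L^1(\Sigma,\jb x\,d\mu_t\,dt)$, there is a Borel function $k$, vanishing off $\Sigma$, with $0\le k\le C\jb x$ and $\Lambda(\varphi)=\iint k\,\partial_n\varphi\,d\mu_t\,dt$.

Thus $\mu$ solves the continuity equation with the velocity $v:=w[\mu_t]-kn$, which is bounded in $L^2(\mu_t)$. By \cite[Theorems 8.2.1 and 8.3.1]{AGS}, such a curve is absolutely continuous in $\cP_2$ and is a superposition of integral curves of $v$. Almost every one of these curves lies in $K(t)$ for all $t$. At a time of differentiability in $(0,T)$ at which it meets $\Sigma$, it must be tangent to $\Sigma$. Hence $v\cdot n=c$ holds $d\mu_t\,dt$-a.e.\ on $\Sigma$. So $k=w\cdot n-c\ge0$ there, which means that $v=P_{x,t}w$.\qed

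\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{CDPS} G. Carlier, V. Duval, G. Peyr\'e and B. Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.}, 49:1385--1418, 2017.

\bibitem{CDFLS} J. A. Carrillo, M. DiFrancesco, A. Figalli, T. Laurent and D. Slep\v{c}ev. Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations. \emph{Duke Math. J.}, 156:229--271, 2011.

\bibitem{CSW} J. A. Carrillo, D. Slep\v{c}ev and L. Wu. Nonlocal-interaction equations on uniformly prox-regular sets. \emph{Discrete Contin. Dyn. Syst.}, 36:1209--1247, 2016.

\bibitem{CCS} M. Colombo, G. Crippa and M. Sorella. Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence. \emph{Ann. PDE}, 9, 2023.

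\bibitem{DG} S. Di Marino and A. Gerolin. An optimal transport approach for the Schr\"odinger bridge problem and convergence of Sinkhorn algorithm. \emph{J. Sci. Comput.}, 85, 2020. arXiv:1911.06850.

\bibitem{E} X. Erny. Well-posedness and propagation of chaos for McKean--Vlasov equations with jumps and locally Lipschitz coefficients. arXiv:2102.06472.

\bibitem{FHMS} R. C. Fetecau, H. Huang, D. Messenger and W. Sun. Zero-diffusion limit for aggregation equations over bounded domains. arXiv:1809.01763.

\bibitem{GKV} J. G. Garrido, N. Kazi-Tani and E. Vilches. Stochastic perturbation of sweeping processes driven by continuous uniformly prox-regular moving sets. arXiv:2601.11445.

\bibitem{HST} P. D. Hinds, A. Sharma and M. V. Tretyakov. Well-posedness and approximation of reflected McKean--Vlasov SDEs with applications. arXiv:2412.20247.

\bibitem{LST} F. Lagouti\`ere, F. Santambrogio and S. Tran Tien. Vanishing viscosity limit for aggregation-diffusion equations. \emph{J. \'Ec. polytech. Math.}, 11:1123--1179, 2024.

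\bibitem{LS} P.-L. Lions and A.-S. Sznitman. Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.}, 37:511--537, 1984.

\bibitem{M} J. J. Moreau. Evolution problem associated with a moving convex set in a Hilbert space. \emph{J. Differential Equations}, 26:347--374, 1977.

\bibitem{Sch} M. Scheutzow. Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations. \emph{J. Austral. Math. Soc. Ser. A}, 43:246--256, 1987.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. Diffusion processes with boundary conditions. \emph{Comm. Pure Appl. Math.}, 24:147--225, 1971.

\bibitem{Sz} A.-S. Sznitman. Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated. \emph{J. Funct. Anal.}, 56:311--336, 1984.

\bibitem{WYZ} R. Wei, S. Yang and J. Zhai. McKean--Vlasov stochastic differential equations with oblique reflection on non-smooth time dependent domains. arXiv:2208.10702.

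\bibitem{Z} Y. Zhang. On continuity equations in space-time domains. \emph{Discrete Contin. Dyn. Syst.}, 38, 2018. arXiv:1701.06237.

\end{thebibliography}

\end{document}
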